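# How Many Variables Can the Lasso Select? Sharp Bounds for Unions of Supports and a Threshold for Nonparametric Double Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** One Lasso regression with an $s$-sparse target and a well-conditioned design selects $O(s)$ variables. Several procedures retain the union of the variables selected by a continuum of such regressions. This paper determines the worst-case size of that union, without irrepresentability or beta-min conditions. The answers do not depend on the number of regressors. One regularization path selects $\Theta(s\log^2s)$ variables. A space of outcomes of fixed dimension $K$ selects $s^{K+o(1)}$. All outcomes with a given support together select $\exp(\Theta(\log^2s))$. These results settle the model selection question left open by Kozbur. They also give a threshold for Post-Nonparametric Double Selection with the span dictionary: inference is valid under primitive conditions up to sparsity $\exp(c\sqrt{\log n})$, and coverage can tend to zero at sparsity $\exp(C\sqrt{\log n})$.

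## 1. Introduction

Inference with many controls often proceeds by selecting controls with the Lasso and then running least squares. Consider the additively separable model
$$\mathrm E[y\mid x,z]=g_0(x)+h_0(z),$$
where $g_0$ is approximated by $K$ series terms and $h_0$ by $s$ out of $L$ terms. Kozbur [12] proposes to retain every control that the Lasso selects for $y$ or for some function in the span of the $K$ series terms.

Each of these regressions is sparse, but there are infinitely many of them. The analysis in [12] assumes that their union has size $O(K^\alpha s)$ for some $\alpha$, and identifies a bound on this union as the main unresolved step.

The underlying question concerns the Lasso itself: how many different variables can it select as the outcome and the penalty vary? This paper gives the following answers, for designs with bounded condition number and penalties above the noise level.

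| Family of regressions | Worst-case size of the union |
|---|---|
| One outcome, one penalty (known) | $\Theta(s)$ |
| One outcome, all penalties | $\Theta(s\log^2s)$ |
| A $K$-dimensional space of outcomes, $K$ fixed | $s^{K+o(1)}$ |
| A $K$-dimensional space of outcomes, any $K$ | $s^{\Theta(\min\{K,\log s\})}$ |
| All outcomes with a given support | $\exp(\Theta(\log^2s))$ |

### 1.1. Literature Review and Motivation for Selection over a Family of Outcomes

Post-Double Selection [4] takes a union of two supports. For a continuum of outcomes, [3] bounds each support uniformly but does not bound their union. Later work on additive models uses debiasing instead [1, 8], and [1] points to the difficulty of verifying the selection assumption in [12].

Unions also arise with a single outcome. For example, the error bound for stability selection [17] is stated in terms of the number of variables selected over a range of penalties.

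### 1.2. Literature Review and Motivation for Lasso Support Bounds

Under the irrepresentable condition the Lasso makes no false selections [21]. Under eigenvalue conditions alone, one solution has $O(s)$ nonzero entries [2, 5, 20]. For a single signal with large coefficients, [9] identifies the enlarged support that the Lasso selects.

Studies of the path have counted its linear segments [14] and described its false discovery proportion under independent Gaussian designs [19]. These works do not determine the size of the union over a path or over a space of outcomes.

### 1.3. Description of Theoretical Contributions

Theorem 1 shows that all Lasso solutions associated with one true support lie in a single set of quasi-polynomial size, and that this size cannot be reduced. Theorem 2 gives the dependence on $K$. It follows that no bound of the form $O(K^\alpha s)$ holds, even for arbitrarily well-conditioned designs. Theorem 3 gives the threshold for inference. Theorem 4 shows that $O(s)$ controls always suffice to approximate an entire space of sparse regressions, so the overselection is caused by taking a union of Lassos.

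Several ideas in the proofs come from earlier work.

- The upper bound in Theorem 1 combines iterative soft thresholding [6] with repeated enlargement of a coordinate set. The enlargement resembles the peeling argument used for a different purpose in [11].
- The path bounds adapt the Rademacher–Menshov argument and the Hilbert matrix example that shows its sharpness [10].
- The upper bound for fixed $K$ uses Matoušek's partition theorem [15].
- Theorem 4 is a sparse-approximation version of Maurey's factorization argument [16].

## 2. Selection with a family of Lasso regressions

### 2.1. Mechanical Description: Unions of Supports

Let $Q$ be an $n\times L$ design matrix. The Lasso for an outcome vector $v$, with penalty $\lambda$ and loadings $l_j$, minimizes
$$\frac1{2n}\|v-Qb\|^2+\lambda\sum_jl_j|b_j|.\tag{1}$$
Write $v=Q\beta+e$, $\Sigma=Q'Q/n$ and $\xi=Q'e/n$. With unit loadings the solution is $\lambda\,b(\beta/\lambda,\xi/\lambda)$, where
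$$b(\beta,\xi)=\arg\min_b\ \tfrac12(b-\beta)'\Sigma(b-\beta)-\xi'b+\|b\|_1.\tag{2}$$
A $K$-dimensional space of outcomes, with varying penalties, therefore corresponds to a $K$-dimensional space of pairs $(\beta,\xi)$. The case $K=1$ is the regularization path.

### 2.2. Post-Nonparametric Double Selection with the Span Dictionary

Let $p=p^K(x)\in\mathbb R^K$ and $q=q^L(z)\in\mathbb R^L$ be the series terms, normalized so that $\mathrm E[pp']=\mathrm{Id}$. Let $P,Q,Y$ collect the observations. The target is $\theta_0=a(g_0)$ for a linear functional $a$. Put $\kappa=a(p^K)\in\mathbb R^K$.

**Algorithm 1** (Kozbur [12]).

1. For every unit vector $\omega\in\mathbb R^K$, solve (1) with $v=P\omega$.
2. Solve (1) with $v=Y$. Let $\hat I$ be the union of all supports from both steps.
3. Regress $Y$ on $(P,Q_{\hat I})$. Let $\hat\pi$ be the coefficient on $P$ and $\hat\varepsilon$ the residual. Set $\hat\theta=\kappa'\hat\pi$.

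Let $\mathcal M$ project onto the orthogonal complement of the columns of $Q_{\hat I}$. The variance estimate is defined by
$$\hat\Omega=P'\mathcal MP/n,\qquad\hat t=\hat\Omega^{-1}\kappa,\qquad\hat V=n^{-1}\sum_i(\mathcal MP\hat t)_i^2\,\hat\varepsilon_i^2.$$
Pseudo-inverses are used when necessary.

## 3. Formal Analysis

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $s\ge2$. The positive constants $c,C$ depend only on the constants in the assumptions, unless stated otherwise.

### 3.1. Conditions on the Design and the Penalty

Fix $\delta,\nu\in(0,1)$.

**Assumption 1 (Eigenvalues).** $\Sigma$ is symmetric and $\|\Sigma-\mathrm{Id}\|\le\delta$.

**Assumption 2 (Sparsity and Penalty Level).** $\operatorname{supp}\beta\subseteq S$ for a given set $S$ with $|S|\le s$, and $\|\xi\|_\infty\le\nu$. Such pairs $(\beta,\xi)$ are called *admissible*.

After rescaling, Assumption 1 says that the condition number is bounded. Section A.7 replaces it by a sparse eigenvalue condition, which allows $L>n$. Assumption 2 says that the penalty dominates the noise.

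For a linear space $\mathcal V$ of pairs, define
$$I(\mathcal V)=\bigcup\{\operatorname{supp}b(\beta,\xi):(\beta,\xi)\in\mathcal V\text{ admissible}\}.$$
The *envelope* $E(\Sigma,S)$ is the same union over all admissible pairs. Let
$$N(s)=\sup|E(\Sigma,S)|,\qquad N(s,K)=\sup_{\dim\mathcal V\le K}|I(\mathcal V)|.$$
Both suprema range over all $L$, $\Sigma$ and $S$ allowed by the assumptions.

### 3.2. Size Theorems for Unions of Supports

**Theorem 1.** *Under Assumptions 1–2,*
$$\exp(c\log^2s)\le N(s)\le\exp(C\log^2s).$$

**Theorem 2.** *Under Assumptions 1–2, the following hold.*

1. $c\,s\log^2s\le N(s,1)\le C\,s\log^2s$.
2. *For every fixed $K$, $N(s,K)=s^{K+o(1)}$ as $s\to\infty$.*
3. *For all $K\geq1$ and $s\geq2$, $s^{c\min\{K,\log s\}}\le N(s,K)\le s^{C\min\{K,\log s\}}$.*

Every lower bound holds for each $\delta>0$, with $\xi=0$ and with a matrix $\Sigma$ that has unit diagonal. Large unions therefore require neither noise nor near-collinearity.

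### 3.3. Conditions for Inference on $\theta_0$

The data generating process may change with $n$. Put $\ell=\log(nL)$, and let $\|\cdot\|_{\psi_2}$ be the sub-Gaussian norm.

**Assumption 3 (Data).** The observations are i.i.d., with $y=g_0(x)+h_0(z)+\varepsilon$. Conditionally on $(x,z)$, the error $\varepsilon$ has mean zero, variance at least $c$, and sub-Gaussian norm at most $C$. Also, $\sup_x\|p^K(x)\|\le\zeta$.

**Assumption 4 (Controls).** The matrix $\Sigma=\mathrm E[qq']$ satisfies Assumption 1, and $\max_j\|q_j\|_{\psi_2}\le C$.

**Assumption 5 (Sparsity and Identifiability).** There is a set $S$ with $|S|\le s$ such that
$$p=\Gamma'q+w,\qquad g_0+h_0=p'\pi+q'\beta_0+r,$$
where $\beta_0$ and the rows of $\Gamma$ vanish outside $S$. Moreover:

1. $\|\pi\|\le C$ and $\mathrm E[r^2]=o(1/n)$.
2. $\max_j\|\mathrm E[q_jw]\|\le\zeta/\sqrt n$ and $\big\|\|w\|\big\|_{\psi_2}\le C\zeta$.
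3. The eigenvalues of $\Omega=\mathrm E[ww']$ lie in $[c,C]$.

**Assumption 6 (Rates).** For a fixed $\eta>0$, $\zeta^2\ell\le n^{1/2-\eta}$. Also, $\kappa\ne0$ and $|\theta_0-\kappa'\pi|=o(\|\kappa\|/\sqrt n)$.

None of these conditions refers to the output of the Lasso.

### 3.4. Threshold Theorem for Post-Nonparametric Double Selection

**Theorem 3.** *Run Algorithm 1 with $\lambda=C_0\zeta\sqrt{\ell/n}$, where $C_0$ is a sufficiently large constant. There are constants $c_1,C_1>0$ with the following properties.*

1. *Suppose Assumptions 3–6 hold and $s\le\exp(c_1\sqrt{\log n})$. Allow arbitrary data-dependent loadings in $[1/2,2]$. With probability tending to one, $\hat I$ lies in a nonrandom set of size at most $n^{\eta/2}$. In addition,*
$$\sqrt n\,\hat V^{-1/2}(\hat\theta-\theta_0)\to_d\mathrm N(0,1).$$
2. *Take any distribution of $x$ and any orthonormal dictionaries with $n^\eta\le K\le\zeta^2\le n^{1/2-2\eta}$ and $\kappa\ne0$. There are processes satisfying Assumptions 3–6, with $s\le\exp(C_1\sqrt{\log n})$ and $L=n^{O(1)}$, for which the following holds. If all loadings are within $n^{-c}$ of one, then the columns of $Q_{\hat I}$ span $\mathbb R^n$ with probability tending to one. The coverage of the usual confidence interval tends to zero.*

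Statement 2 gives $|\hat I|\ge n$ with $s=n^{o(1)}$. Since $K$ may be an arbitrarily small power of $n$, every bound $O(K^\alpha s)$ also fails under i.i.d. sampling.

## 4. Discussion of Alternative Selection Strategies

The large unions above do not reflect a need for many controls. A small common set exists even when different outcomes are allowed different sparse approximations.

**Theorem 4.** *Let $\Gamma$ be an $L\times K$ matrix and let $\epsilon>0$. Suppose that $\Gamma\omega$ is within Euclidean distance $\epsilon$ of an $s$-sparse vector for every unit vector $\omega$. Then there is a set $S$ of at most $8s$ rows such that $\|\Gamma_{S^c}\|\le4\epsilon$.*

Neither bound depends on $K$. The common first-stage support assumed in [12] and in Assumption 5 therefore costs only constant factors. This favors methods that select for all outcomes jointly, such as the group Lasso [7, 13].

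Three qualifications apply to the results.

1. The lower bounds are worst-case statements. Those in Theorems 2.1 and 2.2 use coefficients of very different magnitudes. The example in Theorem 3.2 needs only magnitude ratios of order $n^{o(1)}$.
2. Theorem 3 concerns the exact union and a penalty that dominates the noise over the whole span. For splines, this is the order of the conservative penalty in [12]. The smaller penalty and the computational heuristic in [12] are not analyzed.
3. The theorems of [12] assume a bound on the union, so Theorem 3.2 does not contradict them. It shows that the bound is not implied by standard primitive conditions.

## 5. Conclusion

Bounded eigenvalues confine the false selections of the Lasso to a set whose size does not depend on the number of regressors. In the worst case, that size is nearly linear in $s$ along a path, polynomial over a space of outcomes of fixed dimension, and quasi-polynomial in general. The last rate determines how much sparsity selection over a full series span requires.

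## Appendix A. Proofs

### A.1. Preliminary Setup and Additional Notation

Symbols introduced inside a proof are local to it. Put $A=\mathrm{Id}-\Sigma$ and $d=b(\beta,\xi)-\beta$. The solution of (2) is unique and is characterized by
$$\Sigma d=\xi-u,\qquad u\in\partial\|b\|_1.\tag{3}$$
Let $\operatorname{clip}(t)=\max\{-1,\min\{t,1\}\}$ and $\operatorname{soft}(t)=t-\operatorname{clip}(t)$, both applied coordinatewise. Then (3) says that $d$ is the fixed point of the $\delta$-contraction
$$F(v)=\operatorname{soft}(\beta+\xi+Av)-\beta.$$

For a family of vectors $(v^\alpha)$, define
$$\|(v^\alpha)\|_*^2=\sum_j\sup_\alpha(v_j^\alpha)^2.$$
This is a norm on families with a given index set. Its square is subadditive over unions of families, and in particular is at most $\sum_\alpha\|v^\alpha\|^2$.

### A.2. Preliminary Lemmas

**Lemma 1.** *Let $(\beta,\xi)$ and $(\tilde\beta,\tilde\xi)$ be admissible, with associated vectors $d,u$ and $\tilde d,\tilde u$.*

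1. *If $j\notin S$ is selected, then $|(\Sigma d)_j|\ge1-\nu$.*
2. $\|d\|^2+\|d\|_1+|\operatorname{supp}d|\le Cs$.
3. $\frac{1-\delta}2\|d-\tilde d\|^2\le Cs\|\xi-\tilde\xi\|_\infty^2+(u-\tilde u)'(\beta-\tilde\beta)$.
4. *Let $\mu_j$ be the length of the set of $t$ between $\beta_j$ and $\tilde\beta_j$ with $|t+\tilde d_j|\le2$. Then*
$$\|d-\tilde d\|^2\le Cs\|\xi-\tilde\xi\|_\infty^2+C\sum_{j\in S}\mu_j.$$

*Proof.* **Statement 1.** This follows from (3), because $|u_j|=1$.

**Statement 2.** Multiplying (3) by $d$ gives
$$d'\Sigma d+(1-\nu)\|d_{S^c}\|_1\le2\|d_S\|_1\le2\sqrt s\|d_S\|.\tag{4}$$
This bounds both norms. Statement 1 then bounds the support.

**Statement 3.** Subtract the two instances of (3) and multiply by $d-\tilde d$. Since $(u-\tilde u)'(b-\tilde b)\ge0$,
$$(1-\delta)\|d-\tilde d\|^2\le(\xi-\tilde\xi)'(d-\tilde d)+(u-\tilde u)'(\beta-\tilde\beta).$$
By Statement 2, the first term on the right is at most $C\sqrt s\|\xi-\tilde\xi\|_\infty\|d-\tilde d\|$. Apply Young's inequality.

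**Statement 4.** By Statement 3 and comparison with $(\beta,\tilde\xi)$, it suffices to treat $\xi=\tilde\xi$. Contraction gives $\|d-\tilde d\|\le\|F(\tilde d)-\tilde d\|/(1-\delta)$. With $v=\xi+A\tilde d=\tilde d+\tilde u$,
$$F(\tilde d)_j-\tilde d_j=\operatorname{clip}(\tilde\beta_j+v_j)-\operatorname{clip}(\beta_j+v_j).$$
The absolute value is the length of the set of $t$ between $\beta_j$ and $\tilde\beta_j$ with $|t+v_j|\le1$. It is therefore at most $\min\{2,\mu_j\}$. ∎

Fix $M=C\sqrt s$ such that $\|d\|_\infty+2<M$ for every admissible pair. Coefficients of modulus at least $M$ are always selected. Hence $S\subseteq E(\Sigma,S)$ and $N(s,1)\ge s$. By Lemma 1.1, any family of admissible pairs satisfies
$$\#\{\text{selected }j\notin S\}\le(1-\nu)^{-2}\|(\Sigma d)\|_*^2.\tag{5}$$

The next lemma supplies the superlinear lower bounds for $K\ge2$. It builds a nearly orthogonal design in which the optimality conditions act as a circuit. The circuit reads a word from $\beta$ and selects coordinates addressed by that word. Each layer costs a constant factor in $s$, while the number of addresses grows by a large factor.

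Let $k\ge2$ and $D\ge1$ be integers, and let $B=2^m\geq2$. Put $T=kD$ and $R=\lceil64/\delta^2\rceil$. Let $S$ consist of $k$ *sources*. Each source has $(B-1)^D$ numbered blocks of size $B^2R^{2T}$, and each block is split into two halves. Thus
$$|S|\le B^{D+2}(2R^2)^T.\tag{6}$$
A vector $\beta$ supported on $S$ is a *code* for the block numbers $(r_1,\dots,r_k)$ if it is constant on half-blocks and satisfies two conditions:

- On block $r_i$ of source $i$, its two values are $(-1,0)$.
- On every other block, its two values are either both zero, or have opposite signs and modulus at least one.

**Lemma 2.** *There is a matrix $\Sigma$ with unit diagonal, satisfying Assumption 1, of order $L\le(T+1)^2B^{T+2}R^{2T}$, and a set $U\subseteq S^c$ with $|U|\ge(B-1)^{T-2}$, with the following property. For each $j\in U$ there are block numbers such that $b_j(\beta,0)=1$ for every code $\beta$ of those numbers.*

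*Proof.* **Step 1: nodes.** Use the alphabet $\mathcal A=\mathbb F_2^m\setminus\{0\}$. The nodes are the integer intervals $J=(i,j]$ with $0\le i\le j\le T$. Empty intervals at different positions are distinct nodes. A word on $J$ is an element of $\mathcal A^J$. There are three types of node.

- The sources are the intervals $((i-1)D,iD]$ for $1\le i\le k$.
- Every other node contained in a source, including every empty node, is a *deletion gate*. Fix a node in the same source that extends it by one position. That node fills all three parent slots of the gate.
- Every remaining node $(i,j]$ is a *merge gate*. Its three parent slots are filled by $(i,j-1]$, $(i+1,j]$ and $(i+1,j-1]$.

Each node fills at most nine slots: six in deletion gates and three in merge gates. Give merge gates level $D+|J|$ and all other nodes level $D-|J|$. Levels lie in $[0,2T]$, and a parent has a lower level than its child. Set $n_J=B^2R^{2T-\operatorname{level}(J)}$.

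**Step 2: coordinates.** Every node owns disjoint blocks of $n_J$ coordinates. Identify the blocks of a source with its words. The *output vector* of such a word is the normalized indicator of its block.

A deletion gate has one block for each word $v$ on $J$. A merge gate has one block for each word $v$ on its interior $(i+1,j-1]$. Index each gate block by $(t_1,t_2,t_3)\in\mathbb F_2^m\times\mathbb F_2^m\times\{1,\dots,n_J/B^2\}$, and define on block $v$
$$e_v^{a,c}=n_J^{-1/2}(-1)^{a\cdot t_1+c\cdot t_2}.$$
The following table assigns an *input vector* to each parent word in each slot, and an output vector to each word on $J$. Here $a,c\in\mathcal A$.

| Gate | Words in the three slots | Input vectors | Word on $J$ | Output vector |
|---|---|---|---|---|
| Deletion | $v$ extended by $a$, in each slot | $e_v^{a,0},\ e_v^{0,a},\ e_v^{a,a}$ | $v$ | $e_v^{0,0}$ |
| Merge | $av,\ vc,\ v$ | $e_v^{a,0},\ e_v^{0,c},\ e_v^{0,0}$ | $avc$ | $e_v^{a,c}$ |

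All input and output vectors together form an orthonormal system.

**Step 3: the matrix.** Put $\alpha_J=1/2$ for sources and $\alpha_J=1/4$ for gates. In decreasing order of level, define
$$f_J=\sum\frac{\gamma_{J'}n_{J'}}{4\alpha_Jn_J},\qquad\gamma_J=\frac{2-f_J}3.$$
The sum runs over the slots that $J$ fills, and $J'$ is the gate owning the slot. By induction, $0\le f_J\le6/R<1$ and $1/3\le\gamma_J\le2/3$.

For each such slot and each word on $J$, let $o$ be the word's output vector and $\iota$ its input vector in that slot. Let $A$ be the sum of all the matrices
$$\frac{\gamma_{J'}}{\alpha_J}\sqrt{\frac{n_{J'}}{n_J}}\,(\iota o'+o\iota').$$
The diagonal of $A$ is zero, because $\iota$ and $o$ belong to different nodes. In the orthonormal system, $A$ is a direct sum of weighted stars. Each star has at most nine leaves, with weights at most $\frac83R^{-1/2}$. Hence $\|A\|\le8R^{-1/2}\le\delta$. Set $\Sigma=\mathrm{Id}-A$. The bound on $L$ holds because there are at most $(T+1)^2$ nodes, each with at most $B^T$ blocks.

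**Step 4: the solution.** The block numbers determine a word on $(0,T]$. Call an input or output vector *active* if it belongs to a restriction of this word. Let $\beta$ be a code, and define a candidate $d$ as follows.

On $S$, put $d=-\operatorname{sign}\beta$. On a gate $J$, let $d$ be $\sqrt{n_J}/4$ times the sum of its four active vectors. These vectors are normalized characters forming a group of order four. So on $J$, the vector $d$ is the indicator of one quarter of one block.

The inner product of $d$ with an active vector of node $J$ is $\alpha_J\sqrt{n_J}$. Its inner product with an inactive vector is zero. Therefore, on $J$,
$$Ad=\sqrt{n_J}\,\big[\gamma_J(\iota_1+\iota_2+\iota_3)+f_Jo\big],$$
where $\iota_1,\iota_2,\iota_3,o$ are the active vectors. The input terms are absent for sources.

It remains to check that $u=Ad-d$ is a subgradient at $b=\beta+d$.

- On the distinguished quarter of a gate block, $b=1$ and $u=3\gamma_J+f_J-1=1$.
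- On the rest of that block, the four characters sum to zero. Hence $b=0$ and $|u|=|\gamma_J-f_J|\le1$.
- On all other gate blocks, $b=u=0$.
- On the chosen source blocks, $b=0$ and $u$ takes the values $f_J-1$ and $f_J$.
- On all other source blocks, $u=\operatorname{sign}\beta$, and $b$ either vanishes or has the sign of $\beta$.

Thus (3) holds. The node $(0,T]$ is a merge gate with $(B-1)^{T-2}$ blocks, and each of them is used by some word. Choose one selected coordinate from each block to form $U$. ∎

### A.3. Proof of Theorem 1

Define sets that depend only on $\Sigma$ and $S$ by $E_1=S$ and
$$E_{t+1}=E_t\cup\Big\{j:\ 2\delta^{t-1}\sqrt s\,\|A_{j,E_t}\|>\frac{1-\nu}{2t^2}\Big\}.$$
Every column of $A$ has norm at most $\delta$, so $\sum_j\|A_{j,E_t}\|^2\le\delta^2|E_t|$. It follows that
$$|E_{t+1}|\le|E_t|\Big(1+\frac{16t^4\delta^{2t}s}{(1-\nu)^2}\Big)\le|E_t|(1+C\delta^ts).$$
The logarithms of the first $O(\log s)$ factors are each $O(\log s)$, and the remaining logarithms have bounded sum. Hence $|\bigcup_tE_t|\le\exp(C\log^2s)$.

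Fix an admissible pair, and put $d^0=0$ and $d^t=F(d^{t-1})$. Then $d^1$ is supported on $S$, and $\|d^t-d^{t-1}\|\le2\delta^{t-1}\sqrt s$.

Suppose that $\operatorname{supp}d^i\subseteq E_i$ for all $1\le i\le t$. For $j\notin E_{t+1}$,
$$|(Ad^t)_j|\le\sum_{i=1}^t\|A_{j,E_i}\|\,\|d^i-d^{i-1}\|\le\sum_{i=1}^t\frac{1-\nu}{2i^2}<1-\nu.$$
Since $\beta_j=0$ and $|\xi_j|\le\nu$, this gives $d_j^{t+1}=0$. By induction and the convergence $d^t\to d$, the envelope lies in $\bigcup_tE_t$.

The lower bound follows from the lower bound in Theorem 2.3, proved next, with $K\ge\log s$. ∎

### A.4. Proof of Theorem 2

#### Lower bounds in Statements 2 and 3

Use Lemma 2 and let $H>1$. For source $i$, let $\beta^{(i)}$ take the values $(-H^{-r},H^{-r-1})$ on block $r$ and vanish outside that source.

The vector $\sum_iH^{r_i}\beta^{(i)}$ is within $1/H$ in the supremum norm of a code for $(r_1,\dots,r_k)$. By Lemma 1.4, the two vectors $d$ differ by at most $C\sqrt{|S|/H}$. For large $H$, the span of the $k$ vectors $\beta^{(i)}$ therefore selects all of $U$. By (6),
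$$N(s,k)\ge(B-1)^{kD-2}\quad\text{whenever}\quad B^{D+2}(2R^2)^{kD}\le s.$$

For Statement 2, fix $k=K\ge2$ and $D$, and take $B$ as large as possible. This gives
$$\liminf_{s\to\infty}\frac{\log N(s,K)}{\log s}\ge\frac{KD-2}{D+2}.$$
Let $D\to\infty$. The case $K=1$ follows from Statement 1.

For Statement 3, take $D=1$ and $k=\min\{K,\lfloor\log s/(2\log(2R^2))\rfloor\}$. Let $B$ be the largest power of two not exceeding $s^{1/6}$. If $k\ge4$, then $B-1\ge s^{1/7}$, so $N(s,K)\ge s^{k/14}$. If $k<4$, then $\min\{K,\log s\}$ is bounded and $N(s,K)\ge s$ suffices.

#### Upper bound in Statement 3

Let $\epsilon$ be a small constant. Cut $\mathcal V$ by the hyperplanes $\beta_j=t$, where $j\in S$ and $t$ ranges over a grid of mesh $\epsilon/s$ covering $[-M,M]$. There are $O(s^{5/2})$ hyperplanes, and they produce at most $(Cs^{5/2})^K$ cells of all dimensions.

By a volume argument, the admissible values of $\xi$ can be divided into $(C\sqrt s)^K$ sets of supremum-norm diameter at most $\sqrt{\epsilon/s}$. Intersect the two partitions.

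Within each piece, Lemma 1.4 gives $\|\Sigma(d-\tilde d)\|\le(1-\nu)/2$ if $\epsilon$ is small enough. Fix one $\tilde d$ in the piece. Every false selection in the piece then satisfies $|(\Sigma\tilde d)_j|\ge(1-\nu)/2$, and at most $Cs$ coordinates do so. Hence
$$N(s,K)\le Cs(Cs^3)^K\le s^{C'K}.$$
Combine this with the upper bound in Theorem 1.

#### Upper bound in Statement 2

Let $K\ge2$. Say that a hyperplane *splits* a set if the set has points strictly on both sides of it. Theorem 3.1 of [15] gives the following. For $2\le t<m$, any $m$ points in $\mathbb R^K$ can be partitioned into classes with sizes in $[t,2t)$ so that every hyperplane splits $O_K((m/t)^{1-1/K})$ classes.

Fix a large integer $r$. Take $t=\lfloor m/(2r)\rfloor$ if $m>4r$, and use singletons otherwise. This gives at most $4r$ classes of size at most $\max\{1,m/r\}$. Every hyperplane splits at most $\Lambda=C_Kr^{1-1/K}$ of them, where $C_K\ge1$. Constants $C$ below may depend on $K$ and $r$.

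**Step 1: a tree.** Let $N=|I(\mathcal V)\setminus S|$, and assume $N\ge2$. For each false selection, choose an admissible point of $\mathcal V$ that produces it. Partition the resulting set recursively to depth $H=\lceil\log_rN\rceil$, where all classes are singletons.

A split class has a split parent. So for any hyperplane, a node at depth $i$ has at most $\Lambda^{h-i}$ split descendants at depth $h\ge i$.

Choose a representative point in each node $v$, and let $d^v$ be its error vector. Put $\Delta^v=d^v-d^{\operatorname{parent}(v)}$, with $\Delta^v=d^v$ at the root. Define
$$Z_{h,j}=\sum_{\operatorname{depth}(v)=h}(\Delta_j^v)^2,\qquad Z_h=\sum_jZ_{h,j},$$
$$\bar Z=\max_h\frac{Z_h}{\Lambda^h},\qquad\sigma_j=\sum_{h=0}^H\Big(\frac{Z_{h,j}}{\Lambda^h}\Big)^{1/2}.$$
Minkowski's inequality gives $\|\sigma\|\le(H+1)\bar Z^{1/2}$.

**Step 2: control along hyperplanes.** Write $d_j^v$ as the sum of the increments from the root to $v$. For any hyperplane, Minkowski's inequality gives
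$$\Big(\sum_{v\text{ split at depth }h}(d_j^v)^2\Big)^{1/2}\le\sum_{i\le h}(\Lambda^{h-i}Z_{i,j})^{1/2}\le\Lambda^{h/2}\sigma_j.\tag{7}$$

**Step 3: a bound for $\bar Z$.** Apply Lemma 1.4 to every edge from depth $h$ to depth $h+1$, with the parent in the role of $\tilde d$. Apart from endpoints, a value $t$ contributes to $\mu_j$ only if the hyperplane $\beta_j=t$ splits the parent and $|\tilde d_j|\ge|t|-2$. By (7) and Markov's inequality,
$$\sum_{\text{edges}}\mu_j\le4r\Lambda^h\int\min\Big\{1,\frac{\sigma_j^2}{(|t|-2)_+^2}\Big\}\,dt=16r\Lambda^h(1+\sigma_j),$$
where the integrand is read as $1$ for $|t|\le2$.

For the noise term, take an Auerbach basis of the space of values of $\xi$. It provides at most $K$ linear functionals $f_i$ with $|f_i(\xi)|\le\|\xi\|_\infty\le\sum_i|f_i(\xi)|$. Counting splits by the hyperplanes $f_i=t$ for $|t|\le1$ gives
$$\sum_{\text{edges}}\|\xi-\tilde\xi\|_\infty^2\le2\sum_i\sum_{\text{edges}}|f_i(\xi)-f_i(\tilde\xi)|\le16Kr\Lambda^h.$$
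Since $Z_0\le Cs$, these bounds imply
$$\bar Z\le Cs+C\sum_{j\in S}\sigma_j\le Cs+C\sqrt s\,(H+1)\bar Z^{1/2}.$$
Therefore $\bar Z\le Cs(H+1)^2$.

**Step 4: counting.** Every chosen point represents a leaf. By (5),
$$N\le C\Big(\sum_hZ_h^{1/2}\Big)^2\le Cs(H+1)^4\Lambda^H\le Cs\,(\log N)^4N^{1-1/K+\log C_K/\log r}.$$
Since $r$ is arbitrary, $N\le s^{K+o(1)}$.

#### Upper bound in Statement 1

By symmetry and rescaling, it suffices to consider the pairs $(t\beta,t\xi)$ with $0<t\le1$ and $\|\xi\|_\infty\le\nu$. Write $d(t)$ and $u(t)$ for the associated vectors. For $k\ge1$, put
$$t_k=2^{-k},\qquad X_j=2+\sup_t|d_j(t)|,\qquad m_k=st_k^2+\sum_{j\in S}t_k|\beta_j|\,\mathbf 1\{t_k|\beta_j|\le X_j\}.$$
Summing geometric series gives
$$\sum_km_k\le s+2\sum_{j\in S}X_j\le5s+2\sqrt s\,\|(d(t))\|_*.\tag{8}$$
Let $G$ denote either $\mathrm{Id}$ or $\Sigma$.

**Step 1: movement within $[t_k,2t_k]$.** Take any finite partition of this interval. Divide Lemma 1.3 by the length of each subinterval and sum. The subgradient terms telescope, and the Cauchy–Schwarz inequality gives
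$$\Big(\sum\|\Delta d\|\Big)^2\le t_k\sum\frac{\|\Delta d\|^2}{\Delta t}\le Cst_k^2+Ct_k\big|\beta'(u(2t_k)-u(t_k))\big|\le Cm_k.$$
The last step holds because $t_k|\beta_j|>X_j$ forces $u_j=\operatorname{sign}\beta_j$ at both endpoints. By Minkowski's inequality, the family $G(d(t)-d(t_k))$ for $t\in[t_k,2t_k]$ has $\|\cdot\|_*^2\le Cm_k$.

**Step 2: an auxiliary path.** Order the nonzero coordinates of $\beta$ by decreasing modulus. Replace the first $i$ by $M\operatorname{sign}\beta_j$ and the others by zero, and set the noise to zero. Call the resulting error vector $\bar d^i$. Then $\bar d^0=0$, and Lemma 1.4 gives $\|\bar d^i-\bar d^{i'}\|^2\le C|i-i'|$.

Each $\bar d^i$ is a sum of dyadic increments, with at most one from each of $O(\log s)$ levels. At each level, the squared norms of the increments sum to at most $Cs$. Hence
$$\|(G\bar d^i)\|_*\le C\sqrt s\log s.$$

**Step 3: comparison.** Let $i(k)=\#\{j:t_k|\beta_j|\ge1\}$. Apply Lemma 1.4 to $\bar d^{i(k)}$ and $\tilde d=d(t_k)$. If $t_k|\beta_j|>X_j$, then $\mu_j=0$. Otherwise $\mu_j\le4t_k|\beta_j|$. Therefore $\|d(t_k)-\bar d^{i(k)}\|^2\le Cm_k$.

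The three steps give
$$\|(Gd(t))\|_*\le C\sqrt s\log s+C\Big(\sum_km_k\Big)^{1/2}.$$
Take $G=\mathrm{Id}$ and use (8). The left side is finite, so $\|(d(t))\|_*\le C\sqrt s\log s$. Now take $G=\Sigma$ and apply (5).

#### Lower bound in Statement 1

Since $N(s,1)\ge s$, assume that $s$ is large. Let $S=\{1,\dots,s\}$ and $\psi_i=\sum_{h=0}^{i-1}(h+\frac12)^{-1}$. Then $\psi_0=0$, $\psi_1=2$, and $\psi_i-1\ge\frac12\log s$ for $i\ge s/2$.

Put $\delta_0=\min\{\delta,1/4\}$ and $m=\lfloor(\delta_0\log s/(2\pi))^2\rfloor$. For each integer $i\in[s/2,s]$, add $m$ identical coordinates $(i,h)$. Define
$$A_{(i,h),j}=A_{j,(i,h)}=\frac1{(\psi_i-1)(i-j+\frac12)}\qquad(j\in S),$$
and set all other entries to zero. Hilbert's inequality states that the matrix $((i-j+\frac12)^{-1})$ has norm at most $\pi$. Hence $\|A\|\le\delta_0$.

Fix an integer $k\in[s/2,s]$. Take $\xi=0$ and $\beta_j=-M\mathbf 1\{j\le k\}$, and iterate $F$ from zero. The first iterate $d^1$ is the indicator of $\{1,\dots,k\}$, and
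$$(Ad^1)_{(i,h)}=\frac{\psi_i-\psi_{|i-k|}}{\psi_i-1}.$$
This exceeds one for $i=k$ and lies in $[0,1)$ otherwise. So $d^2-d^1$ is nonzero and is supported on the copies of $k$.

Contraction gives $\|d-d^2\|\le\|d^2-d^1\|/3$. Hence $d$ is nonzero on some copy of $k$. By uniqueness and symmetry, it is nonzero on all $m$ copies.

Finally, consider the single vector $\beta_j=-H^{-j}$ and its multiples by $H^{k+1/2}$. By Lemma 1.4, their error vectors converge to those above as $H\to\infty$. For large $H$, this one path selects at least $ms/2\ge cs\log^2s$ variables. ∎

### A.5. Proof of Theorem 3

Write $\hat\Sigma=Q'Q/n$ and $\|v\|_n=\|v\|/\sqrt n$, and let $W$ collect the vectors $w_i'$.

Bernstein's inequality in Hilbert space [18] states that an average of $n$ i.i.d. centered vectors, whose lengths have bounded sub-exponential norm, exceeds $t$ in length with probability at most $2e^{-cn\min\{t,t^2\}}$. By a union bound, with probability tending to one,
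$$\max_{j,k}|\hat\Sigma_{jk}-\Sigma_{jk}|+\|Q'\varepsilon/n\|_\infty+\zeta^{-1}\max_j\|Q_j'W/n\|\le C\sqrt{\ell/n}.\tag{9}$$
Also $\|r\|_n=o_p(n^{-1/2})$. Work on the event where (9) holds and $\|r\|_n\le n^{-1/2}$.

**Step 1: reduction to the population matrix.** Each outcome in Algorithm 1 has the form $Q\beta+e$ with $\operatorname{supp}\beta\subseteq S$. Indeed, $(\beta,e)$ is either $(\Gamma\omega,W\omega)$ or $(\Gamma\pi+\beta_0,W\pi+r+\varepsilon)$. For large $C_0$, all of them satisfy $\|\xi\|_\infty\le\lambda/8$, where $\xi=Q'e/n$.

For a solution $\hat b$, put $d=\hat b-\beta$. The optimality condition is $\hat\Sigma d=\xi-\lambda\,l\circ u$, where $\circ$ is the coordinatewise product. It gives
$$d'\hat\Sigma d+\tfrac38\lambda\|d_{S^c}\|_1\le3\lambda\|d_S\|_1.$$
Thus $\|d\|_1\le C\sqrt s\|d\|$. Since $s\sqrt{\ell/n}\to0$, (9) gives $d'\hat\Sigma d\ge c\|d\|^2$. Consequently, uniformly over the outcomes,
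$$\|Qd\|_n\le C\lambda\sqrt s,\qquad\|d\|_1\le Cs\lambda,\qquad\|(\hat\Sigma-\Sigma)d\|_\infty\le Cs\lambda\sqrt{\ell/n}.\tag{10}$$
The optimality condition can be rewritten as
$$\Sigma d=\xi^*-2\lambda u,\qquad\xi^*=\xi+(\Sigma-\hat\Sigma)d+\lambda(2-l)\circ u.$$
For large $n$, $\|\xi^*\|_\infty\le\frac74\lambda$. After division by $2\lambda$, this is (3) with $\nu=7/8$. Hence $\hat I\cup S\subseteq E:=E(\Sigma,S)$. By Theorem 1, $|E|\le N(s)\le n^{\eta/2}$ if $c_1$ is small enough.

**Step 2: linear expansion.** Put $\tau=\lambda\sqrt{N(s)}$, so that $\sqrt n\,\tau^2=O(n^{-\eta/2})$. By (9), the smallest eigenvalue of $\hat\Sigma_{EE}$ is bounded below. If $\Pi$ projects onto the columns of $Q_E$, then (9) gives $\|\Pi W\|_n+\|\Pi\varepsilon\|_n\le C\tau$. Define
$$\Delta=\mathcal MP-W,\qquad\chi=\mathcal M(Q\beta_0+\varepsilon)-\varepsilon.$$
The vector $\chi$ and the columns of $\Delta$ lie in the range of $\Pi$.

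Every Lasso fit is annihilated by $\mathcal M$. So (10) bounds $\|\mathcal MQ\Gamma\|_n$ and $\|\mathcal MQ\beta_0\|_n$ by $C\tau$, and therefore $\|\Delta\|_n+\|\chi\|_n\le C\tau$. Inserting $\Pi$ in each cross term gives
$$\hat\Omega=W'W/n+O(\tau^2),\qquad P'\mathcal M(Q\beta_0+\varepsilon)/n=W'\varepsilon/n+O(\tau^2).$$

Put $\bar\Omega=W'W/n$. Second moments give $\|\bar\Omega-\Omega\|=O_p(\zeta^2/\sqrt n)=O_p(n^{-\eta})$ and $\|W'\varepsilon/n\|=O_p(\zeta/\sqrt n)$. Also $\|P'\mathcal Mr/n\|=o_p(n^{-1/2})$. Hence, in Euclidean norm,
$$\hat\pi-\pi=\bar\Omega^{-1}W'\varepsilon/n+o_p(n^{-1/2}).$$

Normalize $\|\kappa\|=1$ and put $t=\Omega^{-1}\kappa$. Conditionally on the regressors, $\kappa'(\bar\Omega^{-1}-\Omega^{-1})W'\varepsilon/\sqrt n$ has mean zero and variance $o_p(1)$. Thus
$$\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_it'w_i\varepsilon_i+o_p(1).$$
The summands have variance $V\in[c,C]$ and fourth moment $O(\zeta^4)=o(n)$. Lyapunov's theorem gives asymptotic normality, and Chebyshev's inequality gives $\|Wt\circ\varepsilon\|_n^2/V\to_p1$.

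**Step 3: variance estimation.** The residual is $\hat\varepsilon=\varepsilon+\chi+\mathcal Mr-\mathcal MP(\hat\pi-\pi)$. So $\|\hat\varepsilon-\varepsilon\|_n=O_p(\tau)$. Step 2 and $\max_i\|w_i\|=O_p(\zeta\sqrt{\log n})$ also give
$$\|\mathcal MP\hat t-Wt\|_n=O_p(\tau+n^{-\eta}),\qquad\|\mathcal MP\hat t\|_\infty=O_p(\sqrt n\,\tau).$$
Since $\|\varepsilon\|_\infty=O_p(\sqrt{\log n})$,
$$\|\mathcal MP\hat t\circ\hat\varepsilon-Wt\circ\varepsilon\|_n=O_p\big((\tau+n^{-\eta})\sqrt{\log n}+\sqrt n\,\tau^2\big)=o_p(1).$$
Hence $\hat V/V\to_p1$, which proves Statement 1.

**Step 4: the process for Statement 2.** Apply Lemma 2 with $D=1$ and $k=\lceil\sqrt{\log n}\rceil+2$. Let $B$ be the smallest power of two with $B-1\ge e^{\sqrt{\log n}}$. Then
$$|U|\ge n,\qquad s=|S|\le\exp(C_1\sqrt{\log n}),\qquad L=n^{O(1)}.$$

Use the codes that take the values $(-1+2(r-r_i),\ r_i-r)$ on block $r$ of source $i$. There are $n^{O(1)}$ of them. They span a space of dimension at most $k+1$, and their norms are at most $\rho=2B\sqrt s=n^{o(1)}$.

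Let $\Gamma$ be $\lambda\rho$ times a partial isometry from $\mathbb R^K$ onto this space. Its kernel is nontrivial, because $K>k+1$. So for every such code $\beta$ there is a unit vector $\omega$ with $\Gamma\omega=\lambda\beta$. Define
$$z=q=\Sigma\Gamma p(x)+e,\qquad e\sim\mathrm N(0,\Sigma-\Sigma\Gamma\Gamma'\Sigma),$$
with $e$ independent of $x$. Take $h_0=0$, $g_0=p'\kappa/\|\kappa\|$, and independent standard normal $\varepsilon$.

Since $\|\Gamma\|(\zeta+\sqrt s)\to0$, the covariance of $e$ is positive definite and the sub-Gaussian conditions hold. Direct calculation gives
$$\mathrm E[qq']=\Sigma,\qquad\mathrm E[qw']=0,\qquad\Omega=\mathrm{Id}-\Gamma'\Sigma\Gamma.$$
Assumptions 3–6 therefore hold for large $n$.

**Step 5: failure.** For a fixed unit vector $\omega$, conditioning on $x$ gives $\mathrm E|q_jp'\omega|^m\le m!\,C^m\zeta^{m-2}$ for $m\ge2$. The variable $q_jq'\Gamma\omega$ has bounded sub-exponential norm. Bernstein's inequality therefore gives $\|Q'W\omega/n\|_\infty\le C\sqrt{\ell/n}$ for all the chosen $\omega$ simultaneously, with probability tending to one.

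The bounds (10) still apply, since $s=n^{o(1)}$. So the first-stage solution for $\omega$ equals $\lambda\,b(\beta,\xi^\circ)$, where
$$\|\xi^\circ\|_\infty\le C/\zeta+Cs\sqrt{\ell/n}+\sup_j|l_j-1|=o(s^{-1/2}).$$
By Lemma 1.3, $\|b(\beta,\xi^\circ)-b(\beta,0)\|=o(1)$ uniformly over the codes. Lemma 2 then gives $U\subseteq\hat I$.

The matrix $Q_U$ has rank $n$ almost surely. Hence $\mathcal M=0$ and $\hat V=0$, and the confidence interval is the single point $\hat\theta$. For each fixed selected set, this point is linear in $Y$ given the regressors. It therefore equals $\theta_0=\|\kappa\|\ne0$ with probability zero. There are finitely many selected sets, so coverage tends to zero. ∎

### A.6. Proof of Theorem 4

Let $\gamma_j'$ be the rows of $\Gamma$, and put $\rho=\epsilon^2/s$. The hypothesis implies that for every $\omega\in\mathbb R^K$,
$$\sum_j\min\{1,(\gamma_j'\omega)^2/\rho\}\le s(1+\|\omega\|^2).\tag{11}$$
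Let $f(t)=t/(t+\rho)$. Choose a positive semidefinite matrix $X$ of trace one that maximizes $\sum_jf(t_j)$, where $t_j=\gamma_j'X\gamma_j$.

Take expectations in (11) with $\omega\sim\mathrm N(0,X)$. A standard normal variable $G$ satisfies $\mathrm E\min\{1,G^2\}>1/2$. Hence $\mathrm E\min\{1,G^2t/\rho\}\ge f(t)/2$, and so $\sum_jf(t_j)\le4s$. The set $S=\{j:t_j>\rho\}$ therefore has at most $8s$ elements.

For any unit vector $\omega$, the first-order condition in the direction $\omega\omega'-X$ gives
$$\sum_jf'(t_j)(\gamma_j'\omega)^2\le\sum_jf'(t_j)t_j\le\sum_jf(t_j)\le4s.$$
Outside $S$, $f'(t_j)\ge1/(4\rho)$. Hence $\|\Gamma_{S^c}\omega\|^2\le16s\rho=16\epsilon^2$. ∎

### A.7. Extension to Sparse Eigenvalues

Let $N\ge s$ be one of the upper bounds in Theorems 1 and 2. That bound remains valid for positive semidefinite $\Sigma$, and any choice of minimizers, if Assumption 1 holds only for principal submatrices of order at most $N+C's$, with $C'$ sufficiently large.

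First, each solution is sparse, by the standard argument of [5, 20]. Sort $d_{S^c}$ by decreasing modulus into blocks of size $m$. By (4), if $m$ is a large constant multiple of $s$,
$$\|\Sigma^{1/2}d\|\ge\sqrt{1-\delta}\,\|d_S\|-\sqrt{2/m}\,\|d_{S^c}\|_1\ge c\|d_S\|.$$
A second use of (4) gives $d'\Sigma d\le Cs$. Any set $J$ of at most $C's$ false selections satisfies
$$(1-\nu)^2|J|\le\|(\Sigma d)_J\|^2\le2d'\Sigma d.$$
Thus each solution has at most $Cs$ nonzero entries.

Now suppose the union has more than $N$ elements. Add supports one at a time until their union first exceeds $N$, and then add $S$. The resulting set has at most $N+C's$ elements. The solutions used also solve the problems restricted to this set, where Assumption 1 holds. This contradicts the bound $N$. ∎
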